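\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\cF}{\mathcal{F}(\Lambda)}
\newcommand{\cL}{\mathcal{L}(\Lambda)}
\newcommand{\cY}{\mathcal{Y}(\Lambda)}
\newcommand{\cZ}{\mathcal{Z}(\Lambda)}
\newcommand{\Oint}{\mathcal{O}_{int}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\oY}{\overline{Y}}

\begin{document}

\title[Young walls as words]{Young walls as words: a short proof of the
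Kang--Kwon theorem on Fock spaces and global bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Kwon made the span of the proper Young walls into a module over a
classical quantum affine algebra, found its crystal basis, and derived a
generalized Lascoux--Leclerc--Thibon algorithm for the global basis of the
basic representation. We give a short proof of these results that is uniform
in the six families concerned. A wall is read as a word, and the action is the
coproduct followed by sorting. The main computation is a check of three
overlaps in a quadratic algebra with at most four generators.
\end{abstract}

\maketitle

\section*{Introduction}

An integrable highest weight module $V(\lambda)$ over a quantum group has a
\emph{crystal} $B(\lambda)$ and a \emph{global} or \emph{canonical basis}
indexed by it \cite{Kas,Lus}. One way to compute this basis is to embed
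$V(\lambda)$ in a module with a combinatorial action. For the basic
representations of type $A_n^{(1)}$, that module is the Fock space of Hayashi
\cite{Hay} and Misra--Miwa \cite{MM}, and the computation is the algorithm of
Lascoux, Leclerc and Thibon \cite{LLT}. Leclerc and Thibon \cite{LT} treated
type $A_{2n}^{(2)}$.

Let $\g$ be of type $A_n^{(1)}$ $(n\ge1)$, $A_{2n-1}^{(2)}$ $(n\ge3)$,
$D_n^{(1)}$ $(n\ge4)$, $A_{2n}^{(2)}$ $(n\ge1)$, $D_{n+1}^{(2)}$ $(n\ge2)$ or
$B_n^{(1)}$ $(n\ge3)$, and let $\La$ be a fundamental weight of level $1$.
Kang \cite{Kang} introduced the crystal $\cZ$ of \emph{proper Young walls} and
identified $B(\La)$ with the subset $\cY$ of \emph{reduced} walls. Kang and
Kwon then defined explicit operators on the $\Q(q)$-span $\cF$ of $\cZ$ and
proved the following.

\begin{main}[{\cite[Sections 5--7]{KK}}]\leavevmode
\begin{itemize}
\item[(a)] The space $\cF$ is a $U_q(\g)$-module in the category $\Oint$.
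\item[(b)] The proper Young walls form a crystal basis of $\cF$, and its
crystal is Kang's crystal $\cZ$.
\item[(c)] For $Y\in\cY$, the global basis element $G(Y)\in V(\La)\subset\cF$
is obtained from the ladder monomials by triangular elimination, and
\[
G(Y)=Y+\sum_{|Z|\lhd|Y|}G_{Y,Z}(q)\,Z,\qquad G_{Y,Z}(q)\in q\Z[q].
\]
\end{itemize}
\end{main}

The proof in \cite{KK} classifies the local shapes of a wall, writes down and
decomposes a $U_q(\mathfrak{sl}_2)$-module for each shape, and checks the mixed
commutators case by case. Part (c) rests on a closed formula for divided powers
and on a regularization of walls. Kashiwara, Miwa, Petersen and Yung
\cite{KMPY} had earlier constructed Fock spaces from semi-infinite $q$-wedges,
using $R$-matrices, a $q$-adic completion and straightening relations computed
for each type. Configuration-by-configuration checks are also used in the
recent paper \cite{AS} on other Fock spaces of type $A_{2n}^{(2)}$.

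We prove all three parts, for the same operators and the same algorithm. We
record each column of a wall by one letter, and we let $e_i$ and $f_i$ act by
the coproduct followed by sorting the letters. Three observations then do the
work.
\begin{itemize}
\item[(1)] Inside one row of the pattern, the admissible words are a basis of a
small quadratic algebra, which is a module by construction. This gives the
commutators of colors that share a row, and also the crystal basis
(Lemmas \ref{row} and \ref{theta}).
\item[(2)] If $i$ and $j$ do not share a row, the letters that are reordered
after applying $f_j$ are killed by $e_i$, and vice versa. This gives the other
commutators (Lemma \ref{mixed}).
\item[(3)] Sorting can only lower a word in the dominance order. This gives
the triangularity in (c) (Proposition \ref{step}).
\end{itemize}

Several ingredients are borrowed. Our words are modelled on the normally ordered
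wedges of \cite{KMPY}. So are the idea of generating the relations from the
square of an extremal vector, which we use only inside one row, and the idea of
shifting letters by a period to decompose the crystal. The row algebras are
homogeneous versions of small quantum Clifford algebras (cf.\ \cite{DF}).
Cutting a wall into tensor factors for a fixed color is the strategy of
\cite{KK}. The ladders and the final elimination come from \cite{LLT,LT,KK}.
The proof itself uses only the general theorems quoted in Section 1. In
particular it uses no result of \cite{KK} and does not assume that the wedge
modules of \cite{KMPY} exist. Kang's description of $B(\La)$ is reproved on the
way.

\section{Quantum Affine Algebras and Crystal Bases}

Let $I$ be the index set of $\g$, with simple roots $\alpha_i$, simple coroots
$h_i$ and null root $\delta$, and put $a_{ij}=\alpha_j(h_i)$. Let $s_i$ be the
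coprime positive integers with $s_ia_{ij}=s_ja_{ji}$, and put $q_i=q^{s_i}$ and
$K_i=q^{s_ih_i}$. The algebra $U_q(\g)$ is generated over $\Q(q)$ by the $q^h$
and by elements $e_i,f_i$ of weights $\alpha_i,-\alpha_i$, subject to
\begin{equation}\label{comm}
e_if_j-f_je_i=\delta_{ij}\,\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}
\end{equation}
and the quantum Serre relations. For $J\subset I$, let $U_J$ be the subalgebra
generated by $e_i,f_i,K_i^{\pm1}$ $(i\in J)$. We write $[2]=q+q^{-1}$. The
category $\Oint$ consists of the weight modules on which all $e_i,f_i$ are
locally nilpotent and whose weights lie below finitely many weights.

Tensor products are formed with
\[
\Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+K_i\otimes f_i,\qquad \Delta(K_i)=K_i\otimes K_i .
\]
These formulas respect \eqref{comm} whether or not the Serre relations are
imposed. If $K_iv_k=q_i^{n_k}v_k$, the $q$-binomial theorem gives, for the
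divided powers,
\begin{equation}\label{div}
f_i^{(d)}(v_t\otimes\dots\otimes v_0)=\sum_{d_t+\dots+d_0=d}
q_i^{\sum_{k>m}(n_k-d_k)d_m}\,
f_i^{(d_t)}v_t\otimes\dots\otimes f_i^{(d_0)}v_0 .
\end{equation}

\begin{thm}[{\cite[Proposition B.1]{KMPY}}]\label{serre}
Let locally nilpotent operators $e_i,f_i$ of weights $\alpha_i,-\alpha_i$ act on
a weight-graded vector space and satisfy \eqref{comm}. Then they satisfy the
Serre relations.
\end{thm}

Let $\A_0\subset\Q(q)$ be the ring of functions regular at $q=0$. A
\emph{crystal basis} is a weight-graded $\A_0$-lattice $L$ that is stable under
the Kashiwara operators $\tilde e_i,\tilde f_i$, together with a weight basis of
$L/qL$ on which they induce mutually inverse partial maps. The Kashiwara
operators commute with $U_{\{i\}}$-homomorphisms.

\begin{thm}[\cite{Kas}]\label{kas}\leavevmode
\begin{itemize}
\item[(a)] A tensor product of crystal bases is a crystal basis, with the
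following \emph{signature rule}. Under each factor $b$ write $\varepsilon_i(b)$
signs $-$ and then $\varphi_i(b)$ signs $+$, and cancel adjacent pairs $(+,-)$
repeatedly. Then $\tilde e_i$ acts at the last remaining $-$ and $\tilde f_i$ at
the first remaining $+$. The result is $0$ if there is no such sign.
\item[(b)] A module in $\Oint$ with a crystal basis is isomorphic, together with
that basis, to a direct sum of modules $V(\lambda)$ with their crystal bases
$(L(\lambda),B(\lambda))$. Each $B(\lambda)$ is connected, and its only element
killed by all $\tilde e_i$ is the one of weight $\lambda$.
\item[(c)] Let the bar involution of $V(\lambda)$ be the additive map that sends
$q$ to $q^{-1}$, fixes the highest weight vector $v_\lambda$ and commutes with
all $f_i$. For each $b\in B(\lambda)$ there is a unique bar-invariant
$\Q[q,q^{-1}]$-combination $G(b)$ of vectors
$f_{i_1}^{(d_1)}\cdots f_{i_t}^{(d_t)}v_\lambda$ with
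$G(b)\equiv b \bmod qL(\lambda)$.
\end{itemize}
\end{thm}

We also use Bergman's diamond lemma \cite{Berg}. Suppose that each defining
relation of an algebra rewrites a word of length two as a combination of
lexicographically smaller words of length two, and that the two reductions of
every overlap lead to a common value. Then the irreducible words form a basis.

\section{Combinatorics of Young Walls}

The pattern for building walls \cite{Kang} is a periodic stack of unit cubes. We
call them \emph{rows} and index them by $r\in\Z$; the patterns are listed in the
Appendix. A row consists of one block (type I), of two half-height blocks of one
color (type II), or of two half-thickness blocks of colors $i\neq j$ with
$a_{ij}=0$ (type III). Columns are numbered $0,1,2,\dots$ from right to left.
Row $r$ is at height $r$ in every column, except in type $A_n^{(1)}$, where it
is at height $r+k$ in column $k$. Let $\kappa\ge2$ be the period and $I_r$ the
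set of colors in row $r$. The sets $I_r$ partition $I$ into \emph{classes}, and
adjacent rows have different classes.

We record the top of a column by a \emph{letter}. The letter $x_r$ means that
the column ends just below row $r$, and we put $y_r=x_{r+1}$. A half-filled row
gives a \emph{middle letter}. In type II this is $z_r$. In type III it is
$a_r^i$ or $a_r^j$, according to the color that is present. Let $B_r$ consist of
$x_r$, $y_r$ and the middle letters of row $r$. When $r$ and $i\in I_r$ are
understood, we write $x,y,z$, and $a=a^i_r$, $b=a^j_r$. Each letter $u$ has a
\emph{level} $\ell(u)\in\Z$, which increases by $1$ when a block is added. Let
$\tau$ be the map that raises a letter by $\kappa$ rows.

Let $V$ be the $\Q(q)$-vector space with the letters as a basis. For every row
$r$ with $i\in I_r$, put
\[
\begin{array}{lll}
\text{I}:& \bff_ix=y, & \be_iy=x,\\
\text{II}:& \bff_ix=z,\quad \bff_iz=[2]y, & \be_iy=z,\quad \be_iz=[2]x,\\
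\text{III}:& \bff_ix=a,\quad \bff_ib=y, & \be_iy=b,\quad \be_ia=x,
\end{array}
\]
and let all other values be $0$. Thus
\begin{equation}\label{kill}
\text{if $i\notin I_r$, then $\be_i$ kills $B_r\setminus\{x_r\}$ and
$\bff_i$ kills $B_r\setminus\{y_r\}$.}
\end{equation}
Let $\varphi_i(u)$ and $\varepsilon_i(u)$ be the numbers of $i$-blocks that can
be added in succession to $u$ and removed in succession from $u$. Put
$\wt_i(u)=\varphi_i(u)-\varepsilon_i(u)$ and $K_iu=q_i^{\wt_i(u)}u$. The patterns
show that adding a $j$-block changes $\wt_i$ by $-a_{ij}$. The relations
\eqref{comm} hold on $V$. Indeed, for a class $J=I_r$, the span $V_r$ of $B_r$ is
the two- or three-dimensional irreducible $U_J$-module, or the outer product of
two two-dimensional ones. For $i,j$ in different classes,
$\be_i\bff_j=\bff_j\be_i=0$ by \eqref{kill}. We extend $\be_i,\bff_i,K_i$ to
tensor powers of $V$ by the coproduct, and we write tensors as words.

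Let $g_k$ be the letter of column $k$ in the ground-state wall $Y_\La$. Let
$c_k$ be the color of the first block to be added to that column, and $g_k^+$
the resulting letter. Then $\La=\La_{c_0}$, and there are three possibilities:
\[
\begin{array}{llll}
\text{type }A_n^{(1)}:& g_k=x_{-k}, & g_k^+=g_{k-1}, & c_k=c_0-k;\\
\text{row $0$ of type II}:& g_k=z_0, & g_k^+=y_0, & c_k=c_0;\\
\text{row $0$ of type III}:& g_k=a_0^{c_{k+1}}, & g_k^+=y_0, &
I_0=\{c_k,c_{k+1}\}.
\end{array}
\]
In each case $\wt_i(g_k)=\delta_{i,c_k}-\delta_{i,c_{k+1}}$. We abbreviate
$\cdots g_{N+1}g_N$ to $\om_N$ and put $\wt_i(\om_N)=\delta_{i,c_N}$.

Call a pair of letters $uv$ \emph{normal} unless
\begin{equation}\label{normal}
\ell(u)>\ell(v),\qquad\text{or}\qquad u=v\text{ and $u$ is not a letter $z_r$.}
\end{equation}
A word is normal if all its adjacent pairs are. Kang's building rules say that
heights increase weakly from left to right, and that adjacent half-thickness
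blocks at the same height lie on the same side, so that their colors alternate.
Properness says that no $x_r$ is repeated; in type $A_n^{(1)}$ this is automatic.
Hence the \emph{proper Young walls}, or simply \emph{walls}, are the normal words
\[
Y=\cdots u_2u_1u_0=\om_Nu_{N-1}\cdots u_0\qquad(N\gg0).
\]
Removing a $\delta$-column replaces some $u_k$ by $\tau^{-1}u_k$. So $Y$ is
\emph{reduced} if and only if no pair $u_{k+1}\,\tau^{-1}u_k$ is normal. The
weight $\wt(Y)$ is $\La$ minus the sum of the simple roots of the added blocks.
Adding these blocks one at a time gives
\begin{equation}\label{wt}
\wt(Y)(h_i)=\wt_i(\om_N)+\sum_{k<N}\wt_i(u_k).
\end{equation}

Kang gives a column one $-$ for each $i$-block that can be removed from it in
succession, and one $+$ for each that can be added, subject to the result being
a wall. The signature rule then defines his operators $\tilde E_i,\tilde F_i$.
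The condition on the result can be dropped.

\begin{lem}\label{sign}
The operators $\tilde E_i,\tilde F_i$ on $\om_Nu_{N-1}\cdots u_0$ are given by the
signature rule in which each letter $u$ carries $\varepsilon_i(u)$ signs $-$ and
$\varphi_i(u)$ signs $+$, and $\om_N$ carries one $+$, placed in column $N$, if
$c_N=i$.
\end{lem}

\begin{proof}
Give every column the signs of its letter. Adding a block can be obstructed only
by the right neighbor, and removing one only by the left neighbor. By
\eqref{normal}, the neighbors that obstruct each other are
\[
xy\ \ \text{(I)},\qquad xz,\ zz,\ zy,\ xy\ \ \text{(II)},\qquad
xa,\ ba,\ by\ \ \text{(III)}.
\]
In each case Kang's rule omits the last $+$ of the left letter and the first $-$
of the right letter, and these two signs cancel. The pair $g_{k+1}g_k$ is on the
list when $i=c_{k+1}$. This accounts for all signs in $\om_N$ except the $+$ of
$g_N$ when $i=c_N$.
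\end{proof}

The same argument shows that if a left or right part of a wall is considered on
its own, then its number of signs $+$ minus its number of signs $-$ is its total
$\wt_i$.

For a wall $Y\neq Y_\La$, let $l$ be the largest index with $u_l\neq g_l$. The
\emph{leading block} of $Y$ is the top block of column $l$. If there are two, we
take the front one; in row $0$ this is the one that does not belong to $Y_\La$.

\begin{lem}\label{lead}
If $Y$ is reduced, its leading block does not have color $c_{l+1}$, unless row
$0$ is of type {\rm II} and $u_l=g_l^+$.
\end{lem}

\begin{proof}
Apart from the stated exception, the lowest block of color $c_{l+1}$ that can be
added to column $l$ is the top block of $\tau g_l$. If $u_l$ contained it, then
$g_{l+1}\,\tau^{-1}u_l$ would be normal.
\end{proof}

Let $\delta'$ be the sum of the simple roots of the blocks in one period. It is
$2\delta$ in type $D_{n+1}^{(2)}$ and $\delta$ otherwise. Let $\mathrm{par}(m)$
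be the number of partitions of $m$.

\begin{prop}[cf.\ \cite{Kang,KMPY}]\label{comp}
The set $\cY$ is the connected component of $Y_\La$ in $\cZ$. The walls killed by
all $\tilde E_i$ have weights $\La-m\delta'$ $(m\ge0)$, and there are
$\mathrm{par}(m)$ of each such weight.
\end{prop}

\begin{proof}
Let $\tau_k:\cZ\to\cZ$ apply $\tau$ to the columns $0,\dots,k$. A wall is
non-reduced exactly when it lies in the image of some $\tau_k$. By Lemma
\ref{sign} with $N>k$, the map $\tau_k$ commutes with $\tilde E_i$ and
$\tilde F_i$. So the non-reduced walls form a union of components, and hence so
does $\cY$.

Let $Y\neq Y_\La$ be reduced, with leading block of color $i$. By Lemma
\ref{lead}, the signs of $\om_{l+1}u_l$ begin with $-$ or with $+--$. Hence
$\tilde E_iY\ne0$, and $\cY$ is connected. Every wall is obtained from a reduced
one by applying maps $\tau_k$. So the walls killed by all $\tilde E_i$ are the
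$\prod_k\tau_k^{m_k}Y_\La$. These are distinct, and their weights are
$\La-\sum_k(k+1)m_k\delta'$.
\end{proof}

\section{Fock Space Representation}

Put $p=q^2$ if the pattern has a row of type II, and $p=q$ otherwise. Then
$p=q_i^2=q^2$ for colors of type II, and $p=q_i$ for colors of type III.

Let $\W=\bigoplus_{N\ge0}\om_NV^{\otimes N}$, where the $\om_N$ are now formal
symbols. We regard $\cF$ as a subspace of $\W$ by writing each wall as its
\emph{shortest} word, the one with minimal $N$. On $\W$ define
\[
\be_i(\om_Nw)=\om_N\,\be_iw,\qquad
\bff_i(\om_Nw)=\delta_{i,c_N}\,\om_{N+1}g_N^+w+q_i^{\wt_i(\om_N)}\om_N\,\bff_iw .
\]
For a word $w$, let $w^\uparrow$ be the result of sorting it by increasing level,
keeping letters of equal level in their order. Let $\mathrm{inv}(w)$ be the
number of pairs of positions whose order is reversed. Define $\pi:\W\to\cF$ by
\[
\pi(\om_Nw)=\begin{cases}(-p)^{\mathrm{inv}(w)}\,\om_Nw^\uparrow&
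\text{if $\om_Nw^\uparrow$ is a wall},\\ 0&\text{otherwise.}\end{cases}
\]
Clearly $\pi$ kills $\om_Nw\rho w'$ whenever $\rho$ is a \emph{sorting relation},
by which we mean
\[
\rho=uv+p\,vu\quad(\ell(u)>\ell(v))\qquad\text{or}\qquad
\rho=uu\quad(u\text{ not a letter }z_r).
\]
Also $\pi(\om_{N+1}g_Nw)=\pi(\om_Nw)$, because either $g_N$ stays in front or
both sides vanish. For a wall $Y$, define
\begin{equation}\label{action}
q^hY=q^{\wt(Y)(h)}Y,\qquad e_iY=\pi(\be_iY),\qquad f_iY=\pi(\bff_iY).
\end{equation}

\begin{ex}
Suppose that $xbab$ is the part of a wall in a row of type III. Up to the power
of $q_i$ contributed by the letters on its left, $f_i$ changes it into
\[
abab+q_i\,xyab+q_i\,xbay\ \overset{\pi}{\longmapsto}\
abab+q_i^3\,xaby+q_i\,xbay .
\]
\end{ex}

\begin{prop}
The operators \eqref{action} are those of \cite[Section 5]{KK}.
\end{prop}

\begin{proof}
Consider the following replacements in a shortest word. Here $z^m$, $bw$ and $wa$
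are maximal runs of middle letters of one row, and $w$ has length $m\geq1$.
\[
\begin{array}{l|l|l}
&\multicolumn{1}{c|}{f_i}&\multicolumn{1}{c}{e_i}\\ \hline
\text{I}&x\mapsto y&y\mapsto x\\ \hline
\text{II}&x\mapsto z&y\mapsto z\\
&z^m\mapsto q^{-1}(1-(-q^2)^m)\,z^{m-1}y&
z^m\mapsto q^{-1}(1-(-q^2)^m)\,xz^{m-1}\\ \hline
\text{III}&x\mapsto a,\quad b\mapsto y&y\mapsto b,\quad a\mapsto x\\
&bw\mapsto(-q_i)^m\,wy&wa\mapsto(-q_i)^m\,xw
\end{array}
\]
We claim that $f_iY$ and $e_iY$ are the sums of those results that are walls,
multiplied by $q_i^{L}$ and $q_i^{-R}$ respectively. Here $L$ and $R$ are the
total $\wt_i$ to the left and to the right of the replaced factor. In addition,
$f_i$ replaces $\om_N$ by $\om_{N+1}g_N^+$ if $c_N=i$ and the result is a wall.

Indeed, sorting is needed only when a middle letter is changed. In $z^m$ the
contributions add up to $[2]\sum_{k<m}(-q^2)^k=q^{-1}(1-(-q^2)^m)$. In an
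alternating run, moving out an interior letter brings two equal letters together,
so only the two ends contribute.

These are the formulas of \cite{KK}. Their exponents $L_i$ and $R_i$ are $L$ and
$R$, by the remark after Lemma \ref{sign}. Their $l(b)$ is $m-1$ in type II and
$m$ in type III. The last line of the table gives their virtually admissible
slots and virtually removable blocks. The term coming from $\om_N$ is their
action on the components of type $\mathrm{I}_\infty$, $\mathrm{II}_\infty$ and
$\mathrm{III}_\infty$.
\end{proof}

\begin{thm}\label{module}
The operators \eqref{action} make $\cF$ a $U_q(\g)$-module in $\Oint$.
\end{thm}

The proof takes three lemmas. The first concerns a single row $r$, of class $J$.
The tensor algebra of $V_r$ is a $U_J$-module. Let $C$ be its quotient by the
two-sided ideal generated by the submodule $U_J(xx)\subset V_r\otimes V_r$. Then
$C$ is a graded $U_J$-module.

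\begin{lem}\label{row}
The normal words in the letters of $B_r$ form a basis of $C$, and every word is a
$\Z[q]$-combination of them. A word $w$ in which no $y$ precedes an $x$ equals
$(-p)^{\mathrm{inv}(w)}w^\uparrow$ in $C$, and this is $0$ if $w^\uparrow$ is not
normal.
\end{lem}

\begin{proof}
We apply the lowering operators to the highest weight vector $xx$. In type I we
get $xx$, $yx+q_ixy$ and $yy$, up to nonzero factors, and the lemma is clear. In
types II and III we get
\[
xx,\qquad vx+p\,xv,\qquad yx+t+p^2xy,\qquad yv+p\,vy,\qquad yy,
\]
together with $aa$ and $bb$ in type III. Here $v$ runs over the middle letters,
and $t=q\,zz$ in type II, $t=q_i(ab+ba)$ in type III. For instance,
\begin{align*}
\bff_i(zx+q^2xz)&=[2]\,(yx+q\,zz+q^4xy)&&\text{in type II},\\
\bff_j(ax+q_ixa)&=yx+q_i(ab+ba)+q_i^2xy&&\text{in type III}.
\end{align*}

Order the letters so that $x$ comes first and $y$ last. The relations then
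rewrite exactly the non-normal pairs, with coefficients in $\Z[q]$. Note that
$tx$ reduces to $p^2xt$, that $yt$ reduces to $p^2ty$, and that $tv$ and $vt$
have the same reduction. An overlap that does not contain both $x$ and $y$
contains a forbidden square and reduces to $0$ in both ways. The remaining
overlaps are $yxx$, $yyx$ and $yvx$, and
\begin{align*}
(yx)x&\to-tx-p^2xyx\to-p^2xt+p^2xt+p^4xxy\to0,\\
y(yx)&\to-yt-p^2yxy\to-p^2ty+p^2ty+p^4xyy\to0,\\
(yv)x&\to-p\,vyx\to p\,vt-p^4xvy,\qquad
y(vx)\to-p\,yxv\to p\,tv-p^4xvy.
\end{align*}
The diamond lemma now gives the basis. If no $y$ precedes an $x$, the rule for
$yx$ is never used, and the other rules are sorting relations.
\end{proof}

Now fix a class $J$ and a wall $Y$. If the leftmost non-ground column of $Y$ is
$u_N=g_N^+$ with $c_N\in J$, put $\eta=\om_{N+1}g_N^+$. Otherwise put
$\eta=\om_N$ with $N$ minimal. We call $\eta$ the \emph{head} of $Y$ and write
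$Y=\eta w$.

If $c_N\in J$, let $S$ be the two-dimensional $U_J$-module with highest weight
vector $\om_N$ and $f_{c_N}\om_N=\om_{N+1}g_N^+$. The other color of $J$, if there
is one, acts trivially on $S$. If $c_N\notin J$, let $S$ be the trivial module
spanned by $\om_N$.

Cut $w$ into factors $w_1\cdots w_s$ as follows. For each row $r$ of class $J$,
the letters of $w$ that lie in $B_r$ are consecutive and form one factor. If it
is $w_k$ and has length $m$, put $T_k=V_r^{\otimes m}$. Every other letter is a
factor by itself and spans a trivial $U_J$-module $T_k$. We obtain a
finite-dimensional $U_J$-module
\[
T=S\otimes T_1\otimes\dots\otimes T_s ,
\]
which has a basis of words, one of them being $Y$.

\begin{lem}\label{theta}
There is a linear map $\theta:T\to\cF$ with the following properties.
\begin{itemize}
\item[(a)] It sends each word $\xi$ to a $\Z[q]$-combination of walls. If no $y$
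precedes an $x$ within a factor of $\xi$, then $\theta(\xi)=\pi(\xi)$. In
particular, $\theta$ fixes the words that are walls.
\item[(b)] It commutes with $e_i$, $f_i$ and $K_i$ for all $i\in J$.
\end{itemize}
\end{lem}

\begin{proof}
Replace each $V_r^{\otimes m}$ by its image in the algebra $C$ of row $r$. This
gives a quotient module $\overline T$ of $T$. By Lemma \ref{row}, it has a basis
consisting of the words whose factors are normal. Rows of class $J$ are never
adjacent. By the choice of $\eta$, no letter of $w$ lies in a row of class $J$
that contains $g_N$ or $g_{N-1}$. Hence every basis word of $\overline T$ is the
shortest word of a wall. Let $\theta$ be the resulting map
$T\to\overline T\subset\cF$. Then (a) follows from Lemma \ref{row}.

For (b), it suffices to compare the two actions on a basis word $Z$ of
$\overline T$. The actions of $K_i$ agree by \eqref{wt}. Changing one letter of a
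normal factor by one block never puts a $y$ before an $x$. So by (a), the action
of $e_i$ or $f_i$ on $Z$ in $\overline T$ is its action in $T$ followed by $\pi$.

The action in $T$ is given by the same formulas as $\be_i$ and $\bff_i$, except on
the head $\om_{N+1}g_N^+$. There $\bff_i$ produces a term only if $i=c_{N+1}$, and
this term contains $g_{N+1}^+g_N^+=y_0y_0$. The operator $\be_i$ produces
$\om_{N+1}g_N$ if $i=c_N$, and the non-normal word $\om_{N+1}g_{N+1}$ if $i$ is the
other color of $J$. After applying $\pi$, this is the action on $S$.
\end{proof}

\begin{lem}\label{mixed}
If $i$ and $j$ lie in different classes, then $e_if_j=f_je_i$ on $\cF$.
\end{lem}

\begin{proof}
The operators $\be_i$ and $\bff_j$ commute on every $V^{\otimes N}$. They also
commute on $\W$, because $\be_ig_N^+=0$ when $c_N=j$. It is therefore enough to
show, for each wall $Y$, that
\[
\pi\be_i(\xi-\pi\xi)=0\ \text{ for the words $\xi$ in }\bff_jY,\qquad
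\pi\bff_j(\xi-\pi\xi)=0\ \text{ for the words $\xi$ in }\be_iY .
\]

A word $\xi$ in $\bff_jY$ arises by raising one letter within a row $r$ with
$j\in I_r$. During sorting, the raised letter passes only middle letters of row
$r$. If the sorted word is not normal, it contains a forbidden square of a letter
in $B_r\setminus\{x_r\}$. So $\xi-\pi\xi$ is a combination of elements
$\om_Nw\rho w'$, where $\rho$ is a sorting relation in the letters of
$B_r\setminus\{x_r\}$. By \eqref{kill}, $\be_i\rho=0$, and $\rho$ is an eigenvector
of $K_i$. Thus $\be_i(\om_Nw\rho w')$ is again a combination of elements of this
form, and $\pi$ kills it.

For a word $\xi$ in $\be_iY$ the same argument applies, with the letters of
$B_r\setminus\{y_r\}$, where $i\in I_r$. These are killed by $\bff_j$. The one
exception is when $Y=\om_{N+1}g_N^+w$ and the letter $g_N^+$ is lowered, so that
$\xi=\om_{N+1}gw$ with $g=g_N$ or, in type III, $g=g_{N+1}$. Then $j\neq c_N$ and
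$\bff_jg=0$. The term that $\bff_j$ creates from $\om_{N+1}$ occurs only in type
$A_n^{(1)}$, where it contains $g_{N+1}^+g_N=g_Ng_N$ and is killed by $\pi$. So
$\pi\bff_j\xi=\pi(\om_{N+1}g\,\bff_jw)$. If $g=g_N$, this equals
$\pi(\om_N\,\bff_jw)=\pi\bff_j\pi\xi$. If $g=g_{N+1}$, it is $0$, and so is
$\pi\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
Permuting letters does not change the number of blocks of any color. So $e_i$ and
$f_i$ have weights $\alpha_i$ and $-\alpha_i$. Lemma \ref{theta} shows that they
are locally nilpotent and that \eqref{comm} holds for $i,j$ in the same class.
Lemma \ref{mixed} gives \eqref{comm} for all other pairs, and Theorem \ref{serre}
gives the Serre relations. All weights lie below $\La$.
\end{proof}

\section{Crystal basis of $\mathcal F(\Lambda)$}

Let $\cL$ be the $\A_0$-span of the walls.

\begin{thm}\label{crystal}
The pair $(\cL,\cZ)$ is a crystal basis of $\cF$, and $\tilde e_i,\tilde f_i$
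induce Kang's operators $\tilde E_i,\tilde F_i$ on $\cZ$.
\end{thm}

\begin{proof}
Fix a wall $Y$ and $i\in I$, and take $\theta:T\to\cF$ for the class of $i$. By
Theorem \ref{kas}(a), the words form a crystal basis of the $U_{\{i\}}$-module $T$;
let $L$ be their $\A_0$-span. The signs of the head in $S$ are those that remain
when the signs of its letters are cancelled. So Lemma \ref{sign} gives
$\tilde e_iY\equiv\tilde E_iY$ and $\tilde f_iY\equiv\tilde F_iY$ modulo $qL$ in $T$.
By Lemma \ref{theta}, the map $\theta$ commutes with $\tilde e_i$ and $\tilde f_i$,
sends $L$ into $\cL$, and fixes walls. Hence the same congruences hold in $\cF$
modulo $q\cL$. The signature rule shows that $\tilde E_i$ and $\tilde F_i$ are
mutually inverse partial maps.
\end{proof}

Theorem \ref{kas}(b) and Proposition \ref{comp} now give the following.

\begin{cor}\label{decomp}
We have $\cF\cong\bigoplus_{m\ge0}V(\La-m\delta')^{\oplus\,\mathrm{par}(m)}$. The
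submodule generated by $Y_\La$ is $V(\La)$. Its crystal lattice is
$V(\La)\cap\cL$ and its crystal is $\cY$.
\end{cor}

\section{Generalized Lascoux--Leclerc--Thibon algorithm}

For a word $\xi=\om_Nu_{N-1}\cdots u_0$, normal or not, let $|\xi|$ be the
sequence with terms $|\xi|_k=\ell(u_k)-\ell(g_k)$ for $k<N$ and $0$ for $k\geq N$.
For a wall, this counts the blocks added to each column. For two such sequences,
$\lambda\unlhd\mu$ means that $\sum_{k\ge m}\lambda_k\le\sum_{k\ge m}\mu_k$ for all
$m$. We write $\lambda\lhd\mu$ if moreover $\lambda\neq\mu$. Sorting moves the
lowest letters to the left, so
\begin{equation}\label{sort}
|\om_Nw^\uparrow|\unlhd|\om_Nw| .
\end{equation}

Let $Y=\cdots u_1u_0\neq Y_\La$ be reduced. Suppose that its leading block has color
$i$ and lies in column $l$ and row $r$. The \emph{ladder} of this block consists of
the cubes in column $l-m$ and row $r+m\kappa$, for $0\le m\le l$. Let
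$\oY=\cdots\bar u_1\bar u_0$ be obtained from $Y$ by removing all $i$-blocks of the
ladder that do not belong to $Y_\La$. Let $d_k$ be the number removed from column
$k$, and put $d=\sum_kd_k$.

Let $\nu=2$ if $i$ is of type II, and $\nu=1$ otherwise. Put $\nu_k=0$ for $k>l$ and
$\nu_k=\nu$ for $k\le l$, except that $\nu_l=1$ if $\bar u_l=g_l$.

\begin{lem}\label{ladder}
The word $\oY$ is a reduced wall, and $u_{k+1}\bar u_k$ is normal for $k<l$. There
is an index $k_0\le l$ such that $d_k=\nu_k$ for $k>k_0$ and $d_k=0$ for $k<k_0$.
\end{lem}

\begin{proof}
Put $v_m=\tau^{-m}u_{l-m}$, so that $v_0\in B_r\setminus\{x_r\}$. Since $Y$ is
reduced, no pair $v_mv_{m+1}$ is normal. By \eqref{normal}, the sequence
$v_0,v_1,\dots$ consists of some copies of $y$, then some copies of a single middle
letter (at most one if it is $z$), and then letters of level at most $\ell(x)$.

Removing the $i$-blocks sends $y$ and $z$ to $x$ in types I and II, except that
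$v_0=y_0$ goes to $z_0$ if $r=0$ is of type II. In type III it sends $y$ to $b$ and
$a$ to $x$, and it fixes $b$. This gives the index $k_0$. It also shows that the new
sequence has no normal adjacent pair. The pair $g_{l+1}\,\tau^{-1}\bar u_l$ is not
normal either, since $\ell(\bar u_l)<\ell(u_l)$.

It remains to see that $\oY$ is normal. The pair $g_{l+1}\bar u_l$ is normal, since
only added blocks were removed. If column $k=l-m<l$ is changed, then $\kappa\ge2$
gives
\[
\ell(\bar u_k)\ge\ell(x_{r+m\kappa})>\ell(y_{r+(m-1)\kappa})\ge\ell(u_{k+1}).
\]
So $u_{k+1}\bar u_k$ is normal for all $k<l$, and it stays normal when $u_{k+1}$ is
lowered.
\end{proof}

Define the \emph{ladder monomials} recursively by
\[
A(Y_\La)=Y_\La,\qquad A(Y)=f_i^{(d)}A(\oY).
\]
They are bar-invariant elements of $V(\La)$. Say that a vector is \emph{triangular
with top} $Y$ if it equals $Y$ plus a $\Z[q,q^{-1}]$-combination of walls $Z$ with
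$|Z|\lhd|Y|$.

\begin{prop}\label{step}
All divided powers $f_j^{(m)}$ preserve the $\Z[q,q^{-1}]$-span of the walls. If $X$
is triangular with top $\oY$, then $f_i^{(d)}X$ is triangular with top $Y$. In
particular, $A(Y)$ is triangular with top $Y$.
\end{prop}

\begin{proof}
Let $Z$ be any wall. We compute $f_i^{(d)}Z$ by applying \eqref{div} to the head and
the letters of $Z$, and then applying $\theta$. Raising letters creates no $x$, and
an $x$ of $Z$ is the first letter of its factor. So $\theta=\pi$ on all words that
occur. Thus $f_i^{(d)}Z$ is a $\Z[q,q^{-1}]$-combination of vectors $\pi(\xi)$, where
$\xi$ is obtained from $Z$ by adding $d'_k\le\nu$ blocks of color $i$ to column $k$,
with $\sum_kd'_k=d$. Among the ground columns of $Z$, only the rightmost one, say
column $N$, can receive a block. It receives at most one, and only if $c_N=i$. All of
this holds for any color and exponent, which proves the first assertion.

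Now suppose that $|Z|\unlhd|\oY|$. Then the columns $k>l$ of $Z$ are ground columns.
If $\bar u_l=g_l$, so is column $l$. If $\bar u_l\neq g_l$, then $c_{l+1}\neq i$ by
Lemma \ref{lead}. In both cases $d'_k\le\nu_k$ for all $k$. Lemma \ref{ladder} then
gives $(d'_k)\unlhd(d_k)$. By \eqref{sort}, the wall $W$ occurring in a nonzero
$\pi(\xi)$ satisfies
\[
|W|\unlhd|\xi|=|Z|+(d'_k)\unlhd|\oY|+(d_k)=|Y| .
\]
If $|W|=|Y|$, then $|Z|=|\oY|$ and $(d'_k)=(d_k)$. For $Z$ occurring in $X$, this
forces $Z=\oY$ and $\xi=Y$.

It remains to find the coefficient of this one term in \eqref{div}. If
$\bar u_l=g_l$, then $u_l\bar u_{l-1}=g_l^+\bar u_{l-1}$ is normal (or $l=0$), so the
head of $\oY$ is $\om_l$, with $\wt_i(\om_l)=1=d_l$. Otherwise the head is
$\om_{l+1}$, with $\wt_i(\om_{l+1})=0$. Every other factor to the left of column
$k_0$ is a letter $x$ or $b$, with $\wt_i(\bar u_k)=\nu=d_k$. So $n_k=d_k$ in
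\eqref{div} for $k>k_0$, while $d_m=0$ for $m<k_0$, and the exponent vanishes. Each
$f_i^{(d_k)}$ sends its factor to the corresponding factor of $Y$ with coefficient
$1$. Hence the coefficient of $Y$ is $1$.
\end{proof}

For a Laurent polynomial $c=\sum_m\beta_mq^m$ with integer coefficients, put
\[
\gamma(c)=\beta_0+\sum_{m>0}\beta_{-m}(q^m+q^{-m}).
\]
Then $\gamma(c)$ is bar-invariant and $c-\gamma(c)\in q\Z[q]$. List the reduced walls
of a given weight as $Y_1,\dots,Y_t$, in any order such that $|Y_s|\lhd|Y_k|$ implies
$s>k$. The lexicographic order used in \cite{KK} is one such order.

\begin{thm}\label{llt}
The global basis elements $G(Y_t),\dots,G(Y_1)$ are computed, in this order, by
\begin{equation}\label{alg}
G(Y_k)=A(Y_k)-\sum_{s>k}\gamma_s\,G(Y_s),
\end{equation}
where $\gamma_s=\gamma(c)$ for the coefficient $c$ of $Y_s$ in
$A(Y_k)-\sum_{k<m<s}\gamma_mG(Y_m)$. For every $Y\in\cY$,
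\[
G(Y)=Y+\sum_{Z\in\cZ,\ |Z|\lhd|Y|}G_{Y,Z}(q)\,Z,\qquad G_{Y,Z}(q)\in q\Z[q].
\]
\end{thm}

\begin{proof}
By Proposition \ref{step}, the vectors $A(Y_s)$ are linearly independent. By
Corollary \ref{decomp}, they are therefore a basis of their weight space in $V(\La)$.
Assume the theorem for all $Y_s$ with $s>k$, and let $G'$ be the right side of
\eqref{alg}. By induction on $s$, we have $\gamma_s=0$ unless $|Y_s|\lhd|Y_k|$. So
$G'$ is bar-invariant and triangular with top $Y_k$. For $s\neq k$, the coefficient
of $Y_s$ in $G'$ lies in $q\Z[q]$. For $s<k$ it is $0$, and for $s>k$ it is not
affected by the subtractions that follow that of $\gamma_sG(Y_s)$.

The coefficients of $G(Y_k)$ lie in $\Q[q,q^{-1}]$, by Theorem \ref{kas}(c) and
Proposition \ref{step}, and $G(Y_k)\equiv Y_k\bmod q\cL$. Hence in $D=G'-G(Y_k)$ the
coefficient of every $Y_s$ lies in $q\Q[q]$. Write $D=\sum_s\zeta_sA(Y_s)$. Each
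$\zeta_s$ is bar-invariant, because $D$ and the $A(Y_s)$ are. If $D\neq0$, take the
least $s$ with $\zeta_s\neq0$. Then $\zeta_s$ is the coefficient of $Y_s$ in $D$, so
it is a nonzero bar-invariant element of $q\Q[q]$. This is impossible, so
$G(Y_k)=G'$.

Thus $G(Y_k)$ is triangular with top $Y_k$, and its other coefficients lie in
$\Z[q,q^{-1}]\cap q\A_0=q\Z[q]$.
\end{proof}

By Proposition \ref{step}, the vector $f_i^{(d)}G(\oY)$ is also bar-invariant and
triangular with top $Y$. The same proof therefore gives the modified algorithm of
\cite{KK}, which follows \cite{Mat}.

\begin{cor}
Theorem \ref{llt} remains true if $A(Y)$ is replaced in the recursion by
$f_i^{(d)}G(\oY)$.
\end{cor}

\begin{ex}
Let $\g=A_4^{(2)}$, so that $\kappa=4$, and let $Y=\om_2x_2z_4$. Removing ladders
gives $\om_2x_1z_4$ and then $\om_1x_4=f_1f_2f_1f_0Y_\La$. By \eqref{div},
\[
A(Y)=f_1f_0^{(2)}(\om_1x_4)=f_1(\om_2x_1z_4+q^2\om_1x_5)=\om_2x_2z_4+q^2\om_1x_6 .
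\]
No subtraction is needed, so this is $G(Y)$. It agrees with the first example that
follows the algorithm in \cite{KK}.
\end{ex}

\begin{rem}
After their theorem, Kang and Kwon record a finer condition on the support of $G(Y)$
in terms of reduced forms of walls. Neither algorithm needs it, and we do not reprove
it.
\end{rem}

\section{Appendix}

The table gives one period of rows in each of Kang's patterns \cite{Kang}. A plain
entry $i$ is a row of type I, an entry $(i,i)$ is a row of type II, and an entry
$\{i,j\}$ is a row of type III.
\[
\begin{array}{l|l|c|c}
\g&\text{one period}&\kappa&p\\ \hline
A_n^{(1)}&0,1,\dots,n&n+1&q\\
A_{2n-1}^{(2)}&\{0,1\},2,\dots,n-1,n,n-1,\dots,2&2n-2&q\\
D_n^{(1)}&\{0,1\},2,\dots,n-2,\{n-1,n\},n-2,\dots,2&2n-4&q\\
A_{2n}^{(2)}&(0,0),1,\dots,n-1,n,n-1,\dots,1&2n&q^2\\
D_{n+1}^{(2)}&(0,0),1,\dots,n-1,(n,n),n-1,\dots,1&2n&q^2\\
B_n^{(1)}&\{0,1\},2,\dots,n-1,(n,n),n-1,\dots,2&2n-2&q^2
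\end{array}
\]
The fundamental weights of level $1$ are the $\La_c$, where $c$ is any color in type
$A_n^{(1)}$, and a color of type II or III otherwise. For $\La=\La_c$, the rows are
numbered so that $c\in I_0$. The period $\kappa$ is the volume of a $\delta$-column.
For $A_n^{(1)}$, the value $n$ printed in the table of \cite[Section 4]{KK} should be
read as $n+1$; our ladders then coincide with theirs.

\end{document}
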